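\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\sT{{\mathsf{T}}}
\def\sA{{\mathsf{A}}}
\def\sS{{\mathsf{S}}}
\def\bd{{\mathbf{d}}}
\def\CV{{\mathcal{V}}}
\def\CO{{\mathcal{O}}}
\def\CF{{\mathcal{F}}}
\def\CM{{\mathcal{M}}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\HH{{\mathbb{H}}}
\def\gl{{\mathfrak{gl}}}
\def\Fl{{\mathrm{Fl}}}
\def\sheafhom{\mathop{\mathcal{H}\! \mathit{om}}}
\def\sheafend{\mathop{\mathcal{E}\! \mathit{nd}}}

\title{Tails of Relative Quasimaps and Tilting Modules of $U(\mathfrak{gl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0em}
\setlength{\parskip}{1em}
\maketitle

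\begin{abstract}
We give a short proof of Shen's theorem that relative quasimaps to the flag variety produce tilting modules of $U(\gl_n)$, with Verma multiplicities counted by paths in the Bruhat graph. We filter the moduli space by one integer, the degree carried by the bubbles, and show by a dimension count that the Gysin sequences are short exact. The argument needs no cell decomposition and applies to the whole specialized cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quasimaps and Laumon spaces}
Fix $n\geq 2$. Let $\Fl$ be the variety of full flags in $\CC^n$ and let $W=S_n$. For $u\in W$, let $x_u\in\Fl$ be the flag of the ordered basis $e_{u(1)},\dots,e_{u(n)}$. A quasimap from $\PP^1$ to $\Fl$ is a flag of subsheaves
\[
\CV_1\subset\dots\subset\CV_n=\CC^n\otimes\CO_{\PP^1},\qquad \operatorname{rk}\CV_i=i.
\]
Those which are flags of subbundles near $\infty$, with fiber $x\in\Fl$ there, form the Laumon space $QM_{ns,x}$.

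Let $\sT=\sA\times\CC^*_\epsilon$, where $\sA$ is the diagonal torus of $GL(n)$ and $\CC^*_\epsilon$ rotates $\PP^1$. Put $R=H^*_\sT(pt)=\CC[a_1,\dots,a_n,\epsilon]$, where $a_i$ is the weight of $e_i$ and $\epsilon$ is the weight of $T_0\PP^1$. Throughout, we fix integers $\lambda_1>\dots>\lambda_n$ and a complex number $\epsilon_0\neq0$. They define a one-dimensional $R$-module $\CC_\lambda$ by $a_i\mapsto\lambda_i\epsilon_0$, $\epsilon\mapsto\epsilon_0$, and a subtorus
\[
\sS=\{(t^\lambda,t)\}\subset\sT,\qquad t^\lambda=\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_n}).
\]
Write $u(\lambda)=(\lambda_{u(1)},\dots,\lambda_{u(n)})$ and $\rho=(-1,\dots,-n)$. Let $\Delta(u)$, $\nabla(u)$ and $L(u)$ be the Verma, dual Verma and simple $\gl_n$-modules of lowest weight $u(\lambda)-\rho$; our convention is that lowest weight vectors are killed by strictly upper triangular matrices. By a theorem of Feigin, Finkelberg, Frenkel and Rybnikov \cite{FFFR}, modifying the sheaves at $0\in\PP^1$ turns $H^*_\sT(QM_{ns,x_u})\otimes_R\CC_\lambda$ into $\nabla(u)$.

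\subsection{Relative quasimaps}
Fix $w\in W$. The space $QM_{ns,x_w}$ has a compactification $QM_{rel}$, in which a chain of bubbles may grow at $\infty$ \cite{CKM,Okounkov}. We call this chain, together with the quasimap on it, the \emph{tail}. Let $\CM_0$ be the union of the connected components of $QM_{rel}^\sS$ that meet $QM_{ns,x_w}$, and put $H_{\lambda,w}=H^*(\CM_0)$.

The Bruhat graph has an arrow $v\to vt$ whenever $t$ is a transposition and $l(vt)>l(v)$. Let $b_{w,u}$ be the number of directed paths from $w$ to $u$, with $b_{w,w}=1$. Let $T(y)$ be the indecomposable tilting module in category $\CO$ of lowest weight $y(\lambda)-\rho$, and let $P_{u,y}$ be the Kazhdan--Lusztig polynomials. Soergel's category $\CO'$ and his equivalence $\Upsilon:\CO\to\CO'$ are recalled in Section \ref{subsec:catO}. The following statement collects the main results of \cite{Shen}.

\begin{theorem}[Shen]\label{thm:main}\leavevmode
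\begin{enumerate}[label=(\arabic*)]
\item The operators \eqref{eqn:ops} define an action of the homogenized enveloping algebra $U'(\gl_n)$ on $H^*_\sT(QM_{rel})$.
\item Restriction identifies $H^*_\sT(QM_{rel})\otimes_R\CC_\lambda$ with $H^*(QM_{rel}^\sS)$, and $H_{\lambda,w}$ is a direct summand of this $U(\gl_n)$-module.
\item $H_{\lambda,w}$ is a self-dual object of $\CO'$. It has a Verma filtration and a dual Verma filtration, in which $\Delta(u)$, resp.\ $\nabla(u)$, occurs $b_{w,u}$ times.
\item $\Upsilon^{-1}(H_{\lambda,w})\simeq\bigoplus_{y\in W}T(y)^{\oplus n_{w,y}}$, where
\[
n_{w,y}=\sum_{u\in W}(-1)^{l(y)-l(u)}\,b_{w,u^{-1}}\,P_{u,y}(1).
\]
\end{enumerate}
\end{theorem}

\subsection{}
Our aim is a simpler proof of Theorem \ref{thm:main}. In \cite{Shen}, the dual Verma filtration is assembled from Bialynicki-Birula cells. For this, $QM_{rel}$ is presented as a global quotient using Quot schemes, the Bialynicki-Birula theorem for stacks is applied, and the cells are ordered by an ample line bundle. The cells in $\CM_0$ are then described and grouped into copies of Laumon spaces. The relations in $U'(\gl_n)$ are checked separately, from a description of all $\sT$-fixed components and their tangent spaces.

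We replace these steps by a single filtration. Let $U_k\subset QM_{rel}$ be the open set where the tail has total degree at most $k$. Since $\Fl^\sS$ is finite, an $\sS$-fixed tail begins at one of the flags $x_u$. So the $\sS$-fixed points of $U_k\setminus U_{k-1}$ lie in a disjoint union of products
\[
Z_k=\coprod_u QM_{ns,x_u}\times B^k_u,
\]
where $B^k_u$ is a smooth proper stack of tails. A modification at $0$ does not change the tail, so the specialized cohomology of $Z_k$ is $\bigoplus_u\nabla(u)\otimes H^*(B^k_u)$. Moreover, $QM_{rel}$ and $\coprod_k Z_k$ have the same $\sT$-fixed locus, so their specialized cohomologies have the same dimension. This forces all connecting maps in the Gysin sequences to vanish, and we obtain the dual Verma filtration. Restriction to the same products proves the relations.

The only general fact we use in place of the cells is equivariant formality of proper orbifolds. The inputs on Laumon spaces and on category $\CO$ are those of \cite{Shen}, and no result of that paper is assumed. Since the filtration lives on all of $QM_{rel}$, the proof also shows that the complement of $H_{\lambda,w}$ is a direct sum of tilting objects of $\CO'$ (Theorem \ref{thm:tilting}).

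\subsection{}
Several ideas come from \cite{Shen}: freezing the bubbles to see a Laumon space, using Poincar\'e duality for the second filtration, recognizing $\CM_0$ by the weights at the nodes, matching fixed tails with Bruhat paths, and the truncation argument in Proposition \ref{prop:soergel}. The tails occurring in $\CM_0$ are chains of the kind Knutson \cite{Knutson} uses to resolve Richardson varieties. Cutting a quasimap at its first node is standard in localization on graph spaces, see \cite{Okounkov}. Our smoothness proof is the usual argument for homogeneous targets \cite{FP}, and the dimension count is a form of the classical perfection argument in Morse theory, cf.\ \cite{Frankel}.

\subsection{Outline of the paper}
Section \ref{sec:moduli} introduces $U_k$ and $Z_k$. Section \ref{sec:action} constructs the action. In Section \ref{sec:spec} we prove that the Gysin sequences are short exact and split off $H_{\lambda,w}$. Section \ref{sec:structure} deduces the tilting property and the multiplicities.

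\section{The Moduli Space and Its Boundary}\label{sec:moduli}

\subsection{Definitions and conventions}
We work over $\CC$, and cohomology has complex coefficients. An \emph{orbifold} is a smooth separated Deligne--Mumford stack of finite type. We abbreviate $X=QM_{rel}$ and $Q_u=QM_{ns,x_u}$. A point of $X$ consists of:
\begin{itemize}
\item a chain of projective lines $\Sigma=\Sigma_0\cup\dots\cup\Sigma_r$, read from left to right, with a smooth marked point $\infty\in\Sigma_r$;
\item a map $\varphi:\Sigma\to\PP^1$ with $\varphi(\infty)=\infty$, which is an isomorphism on $\Sigma_0$ and contracts the \emph{bubbles} $\Sigma_1,\dots,\Sigma_r$;
\item maps of vector bundles $\CV_1\to\dots\to\CV_n=\CC^n\otimes\CO_\Sigma$, with $\operatorname{rk}\CV_i=i$, which are injective on fibers outside a finite set of \emph{base points}.
\end{itemize}
The degree is $\bd=(d_1,\dots,d_{n-1})$ with $d_i=-\deg\CV_i$, and the total degree is $|\bd|=\sum d_i$. We require that the base points avoid the nodes and $\infty$, that the flag at $\infty$ is $x_w$, and that each bubble has positive total degree.

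A superscript $\bd$ denotes the part of degree $\bd$. Finiteness and properness are always meant degree by degree, and cohomology is the direct sum over all degrees. Stable quasimaps to $\Fl$ with one parametrized component and one marked point form a proper Deligne--Mumford stack \cite[Section 7.2]{CKM}. Prescribing the image of the marked point in $\Fl\times\PP^1$ cuts out $X$, so $X$ is proper as well.

The Laumon space $Q_u^\bd$ is a smooth variety of dimension $2|\bd|$. It has finitely many $\sT$-fixed points, each of the form $\CV_i=\bigoplus_{j\leq i}\CO(-d_{ij}\cdot 0)\,e_{u(j)}$ \cite[Sections 2.1, 2.2]{FFFR}.

The fixed locus of a torus on an orbifold is the reduced substack of points whose isomorphism class is fixed. A finite cover of the torus acts on the tangent space at such a point, so weights may be rational. The fixed locus is smooth, and its tangent space is the part of weight zero.

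\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
The map from $X$ to the stack of one-pointed prestable curves of genus zero is smooth. In particular, $X$ is a proper orbifold.
\end{proposition}

\begin{proof}
The bundles $\CV_i$ and the map $\varphi$ define a map from $\Sigma$ to the smooth stack
\[
\Big[\bigoplus_{i<n}\operatorname{Hom}(\CC^i,\CC^{i+1})\Big/\prod_{i<n}GL(i)\Big]\times\PP^1.
\]
The pullback of the tangent complex of the first factor is
\[
\bigoplus_{i<n}\sheafend(\CV_i)\to\bigoplus_{i<n}\sheafhom(\CV_i,\CV_{i+1})
\]
in degrees $-1,0$. This arrow is injective away from the base points, hence injective as a map of sheaves. So the pullback of the whole tangent complex is a sheaf $\mathcal T$. The obstruction to extending the map over a given deformation of $(\Sigma,\infty)$, with fixed value at $\infty$, lies in $H^1(\Sigma,\mathcal T(-\infty))$.

The group $GL(n)\times GL(2)$ acts on the target stack, transitively on the open part $\Fl\times\PP^1$. Hence the induced map
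\[
(\gl_n\oplus\gl_2)\otimes\CO_\Sigma(-\infty)\to\mathcal T(-\infty)
\]
has cokernel of finite support, and is therefore surjective on $H^1$. Since $H^1(\Sigma,\CO_\Sigma(-\infty))=0$, there are no obstructions.
\end{proof}

\subsection{Filtration by the degree of the tail}\label{subsec:filtration}
For $k\geq1$, let $D_k\subset X$ be the locus where some node has total degree $k$ to its right. This degree is constant in families in which the node persists. It is different for different nodes, because bubbles have positive degree. By Proposition \ref{prop:smooth}, $D_k$ is therefore a smooth closed divisor. Its normal line is the tensor product of the two tangent lines at the node.

The locus where the tail has total degree at most $k$ is the open substack
\[
U_k=X\setminus\bigcup_{j>k}D_j\qquad(k\geq0),
\]
and we put $U_{-1}=\emptyset$. Note that $U_k^\bd=X^\bd$ for $k\geq|\bd|$. Also $U_0=Q_w$ is dense, so $\dim X^\bd=2|\bd|$.

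On $\coprod_{|\bd|=k}D_k^\bd$ the quasimap is constant along $\Sigma_0$. So this proper orbifold is the moduli stack of tails of total degree $k$. An $\sS$-fixed tail begins at a point of $\Fl^\sS=\{x_u\}_{u\in W}$. Thus the $\sS$-fixed tails of total degree $k$ beginning at $x_u$ form a proper orbifold $B^k_u$. We let $B^0_w$ be a point, standing for the empty tail, and put $B^0_u=\emptyset$ for $u\neq w$.

Cutting at the first node identifies $D_k\cap U_k$ with the stack of pairs consisting of a tail of total degree $k$, beginning at some flag $x$, and a point of $QM_{ns,x}$. Hence, for every $k\geq0$,
\[
Z_k=\coprod_{u\in W}Q_u\times B^k_u
\]
is a smooth closed $\sT$-invariant substack of $U_k$.

\begin{lemma}\label{lem:fixed}
We have $(U_k\setminus Z_k)^\sS=U_{k-1}^\sS$. Moreover, $X^\sT=\coprod_kZ_k^\sT$, and each $Z_k^\sT$ is open and closed in $X^\sT$.
\end{lemma}

\begin{proof}
The tail of an $\sS$-fixed point is $\sS$-fixed, which gives both equalities. Since $Q_u^\sT$ is finite and $B^k_u$ is proper, $Z_k^\sT$ is proper, hence closed. In each degree, only finitely many of these disjoint sets are nonempty.
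\end{proof}

\subsection{Equivariant cohomology}\label{subsec:cohomology}
We use the standard properties of the equivariant cohomology of orbifolds: localization \cite{AB,GP}, Poincar\'e duality, the Gysin sequence, the projection formula and transversal base change. To state the last one, let $f:Y'\to Y$ be a proper map of orbifolds and $\iota:Z\to Y$ a smooth locally closed substack. Call $f$ \emph{transversal} to $Z$ if the scheme-theoretic preimage $\iota':Z'\to Y'$ is smooth of the same codimension. In this case, writing $f':Z'\to Z$ for the induced map, we have
\begin{equation}\label{eqn:basechange}
\iota^*f_*=f'_*\iota'^*,\qquad\text{and}\qquad f^*\iota_*=\iota'_*f'^*\ \text{ if $Z$ is closed.}
\end{equation}

For an orbifold $Y$ with a $\sT$-action, set
\[
\HH(Y)=H^*_\sS(Y)/(\epsilon-\epsilon_0).
\]
By localization, restriction is a ring isomorphism $\HH(Y)\simeq H^*(Y^\sS)$. Multiplication by $\epsilon-\epsilon_0$ is injective on every graded $\CC[\epsilon]$-module, so setting $\epsilon=\epsilon_0$ preserves exact sequences of such modules. In particular, $\HH$ has Gysin sequences.

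\begin{lemma}\label{lem:formal}
Let $Y$ be an orbifold with a $\sT$-action.
\begin{enumerate}[label=(\arabic*)]
\item If $Y$ is proper, then $H^*_\sT(Y)$ is free over $R$.
\item If $H^*_\sT(Y)$ is free over $R$, then it embeds in $H^*_\sT(Y^\sT)$, and
\[
H^*_\sT(Y)\otimes_R\CC_\lambda=\HH(Y),\qquad\dim\HH(Y)=\dim H^*(Y^\sT).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We recall the well-known argument by weights \cite{Deligne}. Assume $Y$ is connected. Chow's lemma and resolution give a generically finite surjection $f$ from a smooth projective variety onto $Y$. As $f_*f^*=\deg f$, the map $f^*$ is injective, so $H^j(Y)$ is pure of weight $j$. The space $B\sT$ is approximated by products of projective spaces, whose skeleta are subvarieties. So the spectral sequence $H^i(B\sT)\otimes H^j(Y)\Rightarrow H_\sT^{i+j}(Y)$ respects weights. Its $(i,j)$ term is pure of weight $i+j$, hence it degenerates.

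(2) By localization, restriction to $Y^\sT$ has torsion kernel, and $H^*_\sT(Y)$ has rank $\dim H^*(Y^\sT)$. Freeness makes the kernel zero and gives $H^*_\sS(Y)=H^*_\sT(Y)\otimes_RH^*_\sS(pt)$.
\end{proof}

\section{Action of the Enveloping Algebra}\label{sec:action}

Let $U'(\gl_n)$ be the $\CC[\epsilon]$-algebra with generators $E_i,F_i$ ($i<n$) and $H_i$ ($i\leq n$), subject to the Chevalley--Serre relations of the matrices $\epsilon e_{i+1,i}$, $\epsilon e_{i,i+1}$ and $\epsilon e_{ii}$. For instance, $[E_i,F_i]=\epsilon(H_{i+1}-H_i)$. When $\epsilon$ is invertible on a module, dividing the generators by $\epsilon$ gives an action of $\gl_n$.

Let $\CF_i$ be the bundle on $X$ whose fiber is the fiber of $\CV_i$ at $0\in\Sigma_0$. Here $\CV_0=0$, and $\CF_n=\CC^n$ carries its natural action of $\sA$. Let $C_i^\bd$ parametrize a point of $X^\bd$ together with a subsheaf $\CV_{i-1}\subset\CV_i'\subset\CV_i$ such that $\CV_i/\CV_i'$ has length one and is supported at $0$. Forgetting $\CV'_i$, resp.\ $\CV_i$, gives maps $p:C_i^\bd\to X^\bd$ and $q:C_i^\bd\to X^{\bd+\delta_i}$, where $\delta_i$ is the $i$-th unit vector. The operators are
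\begin{equation}\label{eqn:ops}
E_i=-q_*p^*,\qquad F_i=p_*q^*,\qquad H_i=c_1(\CF_i)-c_1(\CF_{i-1})+i\epsilon.
\end{equation}
Lemma \ref{lem:local} will show that $C_i$ is a proper orbifold, so the pushforwards are defined.

\subsection{Action on the Laumon space}
The same definitions give correspondences $C^\bd_{ns,i}$ and operators for each $Q_u$.

\begin{theorem}[{\cite[Section 2.3, Theorems 2.7 and 3.5]{FFFR}}]\label{thm:laumon}
The variety $C^\bd_{ns,i}$ is smooth of dimension $2|\bd|$. The $R$-module $H^*_\sT(Q_u)$ is free, and \eqref{eqn:ops} defines an action of $U'(\gl_n)$ on it. After inverting $\epsilon$, it is the dual Verma module over $R[\epsilon^{-1}]$ of lowest weight $(a_{u(i)}/\epsilon+i)_i$. In particular, $\HH(Q_u)\simeq\nabla(u)$.
\end{theorem}

The conventions compare as follows. In \cite{FFFR} the support of $\CV_i/\CV'_i$ moves in $\mathbb A^1$. Translations identify that correspondence with $C^\bd_{ns,i}\times\mathbb A^1$, so its operators are $E_i/\epsilon$ and $F_i/\epsilon$. Restriction to fixed points gives $c_1(\CF_i)=\sum_{j\leq i}a_{u(j)}-d_i\epsilon$. Hence $H_i/\epsilon$ is the Cartan operator of \cite{FFFR} plus $1$, which is a twist by the trace. The case of general $u$ follows from $u=1$ by permuting the basis.

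\subsection{Action on relative quasimaps}

\begin{lemma}\label{lem:local}
The stack $C_i$ is a proper orbifold. The formulas \eqref{eqn:ops} define operators on the $\sT$- and $\sS$-equivariant cohomology of $X$, $U_k$ and $Z_k$. They commute with the restriction maps between these spaces and with pushforward along $Z_k\to U_k$. On $Q_u\times B^k_u$ they act through the first factor.
\end{lemma}

\begin{proof}
Let $\PP(\CF_i)\to X^\bd$ be the bundle of rank one quotients of $\CF_i$. Then $C_i^\bd\subset\PP(\CF_i)$ is the zero locus of the composite $\sigma:\CF_{i-1}\to\CF_i\to\CO(1)$, so it is proper. Here $\sigma$ is a section of a bundle of rank $i-1$, which is also the fiber dimension of $\PP(\CF_i)$.

Freezing the tail gives a map from a Laumon space $QM_{ns,x}\simeq Q_w$ through any given point of $X$. The pullback of $\sigma$ has zero locus $C_{ns,i}$, which is smooth of codimension $i-1$ by Theorem \ref{thm:laumon}. So at each zero, the derivative of $\sigma$ is already surjective in the directions that fix the tail. Therefore $C_i^\bd$ is smooth of dimension $2|\bd|$.

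A modification at $0$ changes neither the curve nor the tail. Hence $p^{-1}(U_k)=q^{-1}(U_k)$ and, scheme-theoretically,
\[
p^{-1}(Q_u\times B)=C_{ns,i}\times B=q^{-1}(Q_u\times B)
\]
for each component $B$ of $B^k_u$, with $p$ and $q$ the identity on $B$. Both $Q_u\times B\subset X$ and $C_{ns,i}\times B\subset C_i$ are smooth of codimension $2k-\dim B$, in every degree. So $p$ and $q$ are transversal to $Z_k$, and \eqref{eqn:basechange} gives the claims for $E_i$ and $F_i$. The claims for $H_i$ follow from the projection formula, since $\CF_i|_{Q_u\times B}$ is pulled back from $Q_u$.
\end{proof}

\begin{theorem}\label{thm:action}
The operators \eqref{eqn:ops} define an action of $U'(\gl_n)$ on $H^*_\sT(X)$. The center of $U(\gl_n)$ acts on
\[
H^*_\sT(X)\otimes_R\CC_\lambda=\HH(X)\simeq H^*(X^\sS)
\]
by the common central character $\chi$ of the modules $\nabla(u)$.
\end{theorem}

\begin{proof}
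By Lemmas \ref{lem:fixed} and \ref{lem:formal} and the K\"unneth formula, restriction to the $Z_k$ is an embedding
\[
H^*_\sT(X)\hookrightarrow\bigoplus_{k,u}H^*_\sT(Q_u)\otimes_RH^*_\sT(B^k_u).
\]
It commutes with the operators by Lemma \ref{lem:local}, and the relations hold on the right by Theorem \ref{thm:laumon}. After inverting $\epsilon$, a central element acts on $H^*_\sT(Q_u)$ by its Harish-Chandra polynomial in the variables $a_{u(i)}/\epsilon$. This polynomial is symmetric, so its value is independent of $u$. The element thus acts on $H^*_\sT(X)[\epsilon^{-1}]$ by the same scalar, and we specialize.
\end{proof}

\section{Specializing the Equivariant Parameters}\label{sec:spec}

The main step is the following.

\begin{proposition}\label{prop:exact}
For each $k\geq0$ there is an exact sequence of $\gl_n$-modules, graded by $\bd$,
\begin{equation}\label{eqn:ses}
0\to\bigoplus_{u\in W}\nabla(u)\otimes H^*(B^k_u)\to\HH(U_k)\to\HH(U_{k-1})\to0.
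\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fixed}, restriction gives $\HH(U_k\setminus Z_k)\simeq\HH(U_{k-1})$. So in degree $\bd$, the Gysin sequence of $Z_k\subset U_k$ is an exact triangle of finite-dimensional vector spaces
\[
\HH(Z_k^\bd)\to\HH(U_k^\bd)\to\HH(U^\bd_{k-1})\xrightarrow{\ \partial_k\ }\HH(Z_k^\bd).
\]
Hence
\[
2\operatorname{rk}\partial_k=\dim\HH(Z^\bd_k)+\dim\HH(U^\bd_{k-1})-\dim\HH(U^\bd_k).
\]
Sum over $k$. The modules $H^*_\sT(X)$ and $H^*_\sT(Z_k)$ are free, so Lemmas \ref{lem:formal} and \ref{lem:fixed} give
\begin{align*}
2\sum_k\operatorname{rk}\partial_k&=\sum_k\dim\HH(Z^\bd_k)-\dim\HH(X^\bd)\\
&=\sum_k\dim H^*\big((Z^\bd_k)^\sT\big)-\dim H^*\big((X^\bd)^\sT\big)=0.
\end{align*}
Thus every $\partial_k$ vanishes. By Lemma \ref{lem:local}, the remaining maps commute with the operators, so each $\HH(U_k)$ is a quotient module of $\HH(X)$. The same lemma and Theorem \ref{thm:laumon} identify $\HH(Z_k)$ with the first term of \eqref{eqn:ses}.
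\end{proof}

Next we split $\HH(X)$ into summands. At a point $\xi\in X^\sS$, a finite cover of $\sS$ acts on $\Sigma$, making the quasimap and $\varphi$ equivariant. Let $c_j\epsilon$ be the tangent weight of $\Sigma_j$ at its left end, which for $\Sigma_0$ is the point $0$. We call $c_j\in\mathbb Q$ the \emph{speed} of $\Sigma_j$. Thus $c_0=1$. The speed of a bubble is determined by the quasimap on that bubble, since the latter has finitely many automorphisms.

If all speeds equal $1$, put $\mu(\xi)=0$. Otherwise let $j$ be the first index with $c_j\neq1$, and let $\mu(\xi)>0$ be the total degree of $\Sigma_j\cup\dots\cup\Sigma_r$. This number depends only on the tail of $\xi$.

\begin{lemma}\label{lem:mu}
The function $\mu$ is locally constant on $X^\sS$, and $\CM_0=\mu^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $Y$ be the component of $X^\sS$ containing $\xi$. Suppose $\xi\in D_k$, with corresponding node $\Sigma_{j-1}\cap\Sigma_j$. The normal line of $D_k$ at $\xi$ has weight $(c_j-c_{j-1})\epsilon$. If this is zero, then $T_\xi Y$ surjects onto the normal line, so $Y\not\subset D_k$. If it is nonzero, then $\CO(D_k)$ has nonzero weight all along $Y$. Its invariant defining section then vanishes on $Y$, so $Y\subset D_k$.

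It follows that $\mu(\xi)$ is the largest $k$ with $Y\subset D_k$, or $0$ if there is none. This depends only on $Y$. Being smooth and connected, $Y$ is irreducible. So it meets $U_0$ exactly when it lies in no $D_k$.
\end{proof}

For $m\geq0$, put $H^{(m)}=H^*(\mu^{-1}(m))$, so that $H^{(0)}=H_{\lambda,w}$. Let $B_{u,m}$ be the open and closed part of $\coprod_kB^k_u$ on which $\mu=m$.

\begin{corollary}\label{cor:filtration}
We have $\HH(X)=\bigoplus_mH^{(m)}$ as $\gl_n$-modules. Each $H^{(m)}$ has a finite filtration by graded submodules whose quotients are dual Verma modules, with $\nabla(u)$ occurring $\dim H^*(B_{u,m})$ times.
\end{corollary}

\begin{proof}
In each degree, let $1_m\in\HH(X)=H^*(X^\sS)$ be the characteristic function of $\mu^{-1}(m)$. Since $\mu$ depends only on the tail, $p^*1_m=q^*1_m$ in $\HH(C_i)=H^*(C_i^\sS)$. By the projection formula, multiplication by $1_m$ commutes with \eqref{eqn:ops} and with the maps in \eqref{eqn:ses}. This gives the decomposition. It also shows that the kernels of the maps $H^{(m)}\to\HH(U_k)$ filter $H^{(m)}$, with quotients $\bigoplus_u\nabla(u)\otimes H^*(B^k_u\cap B_{u,m})$ and zero intersection.

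It remains to see that only finitely many $k$ contribute. Consider a bubble of speed $1$ with left end at $x_v$ and right end at $x_{v'}$. The degree of $\det\CV_i$ on it, multiplied by $\epsilon$, is its weight at the left end minus its weight at the right end. So this bubble has
\[
d_i=\sum_{j\leq i}\big(\lambda_{v'(j)}-\lambda_{v(j)}\big).
\]
These expressions telescope along a chain of bubbles of speed $1$. Hence the total degree $k-m$ of the initial such chain is bounded in terms of $\lambda$ alone.
\end{proof}

Parts (1) and (2) of Theorem \ref{thm:main} are now proved.

\section{Structure of \texorpdfstring{$H_{\lambda,w}$}{H}}\label{sec:structure}

\subsection{The category \texorpdfstring{$\CO'$}{O'}}\label{subsec:catO}
Consider finitely generated $\gl_n$-modules on which the upper triangular matrices act locally finitely. Such a module is in $\CO$ if the diagonal subalgebra $\mathfrak h$ acts semisimply and the center has generalized character $\chi$. It is in $\CO'$ if the center acts by $\chi$ itself. In both categories, objects have finite length and the simple objects are the $L(u)$.

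Since $\chi$ is regular and integral, there is an equivalence $\Upsilon:\CO\to\CO'$ \cite{Soergel86}, obtained by exchanging the two sides of a Harish-Chandra bimodule. It satisfies $\Upsilon L(u)\simeq L(u^{-1})$ \cite[6.34]{Jantzen}.

\begin{proposition}\label{prop:soergel}
We have $\Upsilon\Delta(u)\simeq\Delta(u^{-1})$ and $\Upsilon\nabla(u)\simeq\nabla(u^{-1})$.
\end{proposition}

\begin{proof}
In either category, take the Serre subcategory generated by the $L(v)$ with $v\geq u$ in the Bruhat order. It contains $\Delta(u)$. For $M$ in this subcategory, let $M_u$ be the generalized weight space of weight $u(\lambda)-\rho$. As $M$ has no lower weights, the $F_i$ kill $M_u$. So the center acts on $M_u$ through the Harish-Chandra homomorphism. The corresponding map $\mathfrak h^*\to\mathfrak h^*/W$ is \'etale at this regular weight. Hence $\mathfrak h$ acts on $M_u$ by scalars, in $\CO'$ as well as in $\CO$.

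Therefore $\operatorname{Hom}(\Delta(u),M)=M_u$ is exact in $M$, and $\Delta(u)$ is the projective cover of $L(u)$ in the subcategory. Dually, $\nabla(u)$ is its injective hull there. Inversion preserves the Bruhat order, so $\Upsilon$ takes the subcategory for $u$ onto the one for $u^{-1}$.
\end{proof}

\subsection{The tilting property}

\begin{theorem}\label{thm:tilting}
Each $H^{(m)}$ is a self-dual object of $\CO'$. It has Verma and dual Verma filtrations, with multiplicities $\dim H^*(B_{u,m})$. Consequently $\Upsilon^{-1}(H^{(m)})$ is a tilting module.
\end{theorem}

\begin{proof}
Theorem \ref{thm:action} and Corollary \ref{cor:filtration} show that $H^{(m)}$ lies in $\CO'$ and give the dual Verma filtration. On $\HH(X^\bd)$, define
\[
\langle\alpha,\beta\rangle=(-1)^{|\bd|}\int_{X^\bd}\alpha\beta=(-1)^{|\bd|}\int_{(X^\bd)^\sS}\frac{\alpha\beta}{e(N)}.
\]
Here $N$ is the normal bundle, and the equivariant integral and Euler class are evaluated at $\epsilon_0$. The class $e(N)$ is invertible. By Poincar\'e duality on the fixed components, the pairing is nondegenerate on each graded piece of $H^{(m)}$. The $H_i$ are self-adjoint, and for $\alpha$ of degree $\bd$ and $\beta$ of degree $\bd+\delta_i$,
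\[
\langle E_i\alpha,\beta\rangle=(-1)^{|\bd|}\int_{C^\bd_i}p^*\alpha\cdot q^*\beta=\langle\alpha,F_i\beta\rangle.
\]
So $H^{(m)}$ is self-dual. The annihilators of the terms of its dual Verma filtration form a Verma filtration with the same multiplicities. By Proposition \ref{prop:soergel}, $\Upsilon^{-1}(H^{(m)})$ also has both filtrations, which is the definition of a tilting module.
\end{proof}

\subsection{Multiplicities}

\begin{lemma}\label{lem:paths}
We have $\dim H^*(B_{u,0})=b_{w,u}$.
\end{lemma}

\begin{proof}
The orbifold $B_{u,0}$ is proper and $\sS$ fixes all its points. By Lemma \ref{lem:formal}, it suffices to show that it has exactly $b_{w,u}$ points fixed by $\sT$, or equivalently by $\sA$.

A bubble of speed $1$ has no base points, since these would form a finite invariant subset of $\CC^*$. It is thus a nonconstant map $z\mapsto z^\lambda x$ to $\Fl$, with left end $z=0$. If it is $\sA$-fixed, its image is an $\sA$-invariant curve.

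The invariant irreducible curves in $\Fl$ correspond to the arrows $v\to vt$ of the Bruhat graph, where $t=(i\,j)$ with $i<j$ and $v(i)<v(j)$. The curve is obtained from $x_v$ by replacing $e_{v(i)}$ with $e_{v(i)}+c\,e_{v(j)}$, and it reaches $x_{vt}$ at $c=\infty$. The element $z^\lambda$ multiplies $c$ by $z^{\lambda_{v(j)}-\lambda_{v(i)}}$, a negative power of $z$. So, up to rescaling $z$, exactly one bubble of speed $1$ has this image. Its left end is $x_{vt}$ and its right end is $x_v$. By uniqueness, it is $\sA$-fixed.

Read from right to left, the fixed tails in $B_{u,0}$ are therefore the directed paths from $w$ to $u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Part (3) is Theorem \ref{thm:tilting} for $m=0$, together with Lemma \ref{lem:paths}.

For (4), recall that every tilting module in $\CO$ is a direct sum of the $T(y)$, and that
\[
(T(y):\Delta(u))=P_{uw_\circ,yw_\circ}(1),
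\]
where $w_\circ$ is the longest element; see \cite{Soergel98} and \cite[Chapters 8 and 11]{Humphreys}. By part (3) and Proposition \ref{prop:soergel}, $\Delta(u)$ occurs $b_{w,u^{-1}}$ times in $\Upsilon^{-1}(H_{\lambda,w})$. So the multiplicities $n_{w,y}$ of the $T(y)$ satisfy
\[
\sum_yn_{w,y}\,P_{uw_\circ,yw_\circ}(1)=b_{w,u^{-1}}.
\]
By \cite[Theorem 3.1]{KL}, the matrices $\big(P_{uw_\circ,yw_\circ}(1)\big)_{y,u}$ and $\big((-1)^{l(y)-l(u)}P_{u,y}(1)\big)_{u,y}$ are inverse to each other. This gives the stated formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

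\bibitem{FFFR} B. Feigin, M. Finkelberg, I. Frenkel and L. Rybnikov, \emph{Gelfand--Tsetlin algebras and cohomology rings of Laumon spaces}, Selecta Math. 17 (2011), 337--361.

\bibitem{Frankel} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959), 1--8.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, AMS, 1997, 45--96.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{Humphreys} J. E. Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\CO$}, Grad. Stud. Math. 94, AMS, 2008.

\bibitem{Jantzen} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

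\bibitem{Knutson} A. Knutson, \emph{Stable map quotients (and orbifold log resolutions) of Richardson varieties}, arXiv:2505.09905.

\bibitem{Okounkov} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem{Shen} C. Shen, \emph{Relative quasimaps and tilting module of $U(\gl_n)$}, arXiv:2509.04690.

\bibitem{Soergel86} W. Soergel, \emph{\'Equivalences de certaines cat\'egories de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. 303 (1986), 725--728.

\bibitem{Soergel98} W. Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory 2 (1998), 432--448.

\end{thebibliography}

\end{document}
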